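\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\eps{\varepsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\gm{\gamma}
\def\Gm{\Gamma}
\def\Th{\Theta}
\def\ffi{\varphi}
\def\pt{\partial}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cD{{\cal D}}
\def\cK{{\cal K}}
\def\cP{{\cal P}}
\def\cT{{\cal T}}
\def\tO{\widetilde O}
\def\TT{\mathbb T}
\def\xin{\xi^{\rm in}}
\def\xout{\xi^{\rm out}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Stability islands in domains of separatrix crossings without symmetry:
existence and total measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
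We study a Hamiltonian system with one fast and one slow degree of freedom, the ratio of
their speeds being $\eps\ll1$, in a domain where closed adiabatic trajectories cross a
figure-eight separatrix of the fast motion. Stability islands were known to exist there when
the two separatrix loops have equal areas and a twist condition holds. We remove both
assumptions. For reversible systems, in particular for natural ones, we also find the exact
order of the measure of the whole set of perpetual adiabatic invariance. If the loops grow at
different rates, this order is $|\ln\eps|^{-6}$. It is attained by a family of about
$\eps^{-1}|\ln\eps|^{-2}$ islands of measure about $\eps|\ln\eps|^{-4}$ each. The proofs rest
on asymptotic formulas for the return map, which we derive together with estimates of
derivatives.
\end{abstract}

\section{Introduction}\label{intro}

A charged particle in a current sheet and an asteroid near a resonance are both described by
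Hamiltonian systems with one fast and one slow degree of freedom. Let $\eps$ be the ratio of
the two speeds. As long as the fast motion at frozen slow variables is periodic, its action is
an adiabatic invariant. If the averaged slow motion is periodic too, then generically the action
stays near its initial value forever \cite{Arn63,AKN}.

The situation changes when the fast phase portrait contains a figure-eight separatrix which the
trajectories cross again and again. Each crossing gives the action a small jump, and the jumps
accumulate in an apparently random way. Nevertheless some trajectories conserve the action
perpetually. Such are the trajectories in stability islands, that is, in thin invariant solid
tori around stable periodic orbits. Neishtadt, Sim\'o, Treschev and Vasiliev \cite{NSTV} proved
that the total measure of the islands is bounded below independently of $\eps$. They assumed
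that the two separatrix loops have equal areas, that the phases gained between crossings are
nondegenerate, and that a certain Birkhoff coefficient does not vanish.

The main results of the present paper are the following. The last assumption is superfluous.
The equality of areas is not needed for the existence of islands either, as long as the
adiabatic trajectories are closed; without it their total measure is at least a power of
$1/|\ln\eps|$. A logarithmic loss is unavoidable. For a reversible system with nondegenerate
phases, the set of \emph{all} trajectories that conserve the action perpetually, periodic or
not, has measure of exact order
\begin{equation}\label{order}
\int \bigl(1+|\theta_1(I)-\theta_2(I)|\,|\ln\eps|\bigr)^{-6}\,dI .
\end{equation}
Here $I$ is the action and $\theta_1,\theta_2$ are the probabilities of capture into the two
loops.

Islands of this kind were discovered in \cite{NST} for symmetric systems with slow periodic time
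dependence. Symmetric natural systems were treated in \cite{NSTV2}, and the size of a single
island was bounded in \cite{EE}. For nonsymmetric systems the closest result known to us is
negative: by Neishtadt and Vasiliev \cite{NV07}, there are in general no stable periodic orbits
of a prescribed period, except possibly those that pass anomalously close to the saddle. We show
that this exception does occur. Our orbits pass the saddle at a distance of order
$\sqrt{\eps/|\ln\eps|}$ instead of the usual $\sqrt\eps$. Logarithmic effects of a related kind
appear near a symmetric pitchfork bifurcation \cite{Kr}.

The formulas for the jump of the action \cite{T,CET,N86,N87} and for the phase between crossings
\cite{CS,NV05,NO} are known; see also \cite{Bol} for separatrix maps of slow-fast systems. We
need them with derivatives and close to their singularities, so we derive them again. The twist
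is obtained from the well-known pole of the Birkhoff coefficient at the resonance $1:3$ (see
\cite{DMS}); the point is that its residue can always be made nonzero. The rescaling near a
critical point of the jump is analogous to the one used for the standard map \cite{Du}. In the
upper bound we iterate weighted unstable curves, as is done for the slow-fast standard map in
\cite{BDZ}. We combine this with an inequality of Lasota--Yorke type \cite{LY} and with the
chain--antichain argument used for planar sets in \cite{ACP}.

\section{Formulation of the results}\label{results}

Let $H(p,q,y,x)$ be a $C^\infty$ Hamiltonian for the form
$\Omega=dp\wedge dq+\eps^{-1}dy\wedge dx$:
\begin{equation}\label{sys}
\dot p=-H_q,\qquad \dot q=H_p,\qquad \dot y=-\eps H_x,\qquad \dot x=\eps H_y .
\end{equation}
Write $z=(y,x)$ and $\{f,g\}=f_xg_y-f_yg_x$, and define the vector field $X_f$ on the slow plane
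by $X_fg=\{f,g\}$. At frozen $z$ the fast system has a nondegenerate saddle with energy $h_s(z)$
and two separatrix loops $l_1,l_2$ forming a figure eight. The loops bound domains $G_1,G_2$ of
areas $S_1(z),S_2(z)$, in which $H<h_s$. In the outer domain $G_3$ we have $H>h_s$. Put
$S_3=S_1+S_2$ and $\Th_j=\{S_j,h_s\}$.

Fix an energy level $H=h_0$. The separatrix is crossed over the curve $\Gm=\{h_s=h_0\}$. Let
$A_j(z)$ be the area enclosed by the closed fast orbit of energy $h_0$ in $G_j(z)$. Since
$\pt_zA_j=-\oint\pt_zH\,dt$, one fast turn moves $z$ by $\eps X_{A_j}+O(\eps^2)$. So the
adiabatic motion follows level lines of $A_j$. Our assumptions refer to all $I$ in a neighborhood
of a segment $\Xi$, and $\nu$ stands for $1$ or $2$.

\smallskip
{\bf A)} There are points $z_\pm(I)\in\Gm$, smooth in $I$, with $S_3(z_\pm(I))=I$. The values
$\Th_1,\Th_2$ are positive at $z_-(I)$ and negative at $z_+(I)$.

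\smallskip
{\bf B$_\nu$)} An arc $B_\nu(I)$ of a level line of $A_\nu$ leads from $z_-(I)$ to $z_+(I)$, and
an arc $B_3(I)$ of a level line of $A_3$ leads back. These arcs contain no critical points of
$A_\nu$, $A_3$.

\smallskip
Thus the adiabatic trajectories are closed. We call $B_\nu$ an inner arc and $B_3$ the outer arc.
The assumptions imply $S_j(z_-(I))=S_j(z_+(I))$ for all $j$. Denote this value by $\hat S_j(I)$
and put
\[
\theta_j=\hat S_j'=\Th_j/\Th_3,\qquad \la=|\ln\eps|,\qquad
\mu(I)=1+|\theta_1(I)-\theta_2(I)|\,\la .
\]
A typical jump of the action has size $\eps\mu$. Let $\iota(p,q,y,x)=(-p,q,-y,x)$. The system is
called \emph{reversible} if

\smallskip
{\bf R)} $H\circ\iota=H$, the involution $\iota$ preserves the numbering of the domains $G_j$,
and it interchanges $z_-(I)$ and $z_+(I)$.

\smallskip
Let $\Phi_j(I)$ be the time in which the flow of $X_{A_j}$ traverses $B_j(I)$, so that a
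trajectory makes about $\Phi_j/\eps$ fast turns along this arc. We use one of two generality
conditions. The first is condition H1 of \cite{NSTV}; the second presupposes both B$_1$) and
B$_2$).

\smallskip
{\bf H1.} The functions $\Phi_\nu',\Phi_3'$ and their Wronskian have no zeros on $\Xi$.

{\bf H1$'$.} The functions $\Phi_1',\Phi_2',\Phi_3'$ and their Wronskian have no zeros on $\Xi$.

\smallskip
The \emph{domain of separatrix crossings} $\cD$ is the part of the energy level formed by the
fast orbits in $G_j$ over the arcs $B_j(I)$, $I\in\Xi$, and by the separatrices over their ends.
(If one inner arc is not assumed to exist, short pieces of the level lines issuing from $z_\pm$
take its place.) The label $I$ is a continuous function on $\cD$, which we call the action. For
$S_1\equiv S_2$ it is $4\pi$ times the modified action of \cite{NSTV}. The volume on $\cD$ is
$dp\,dq\,dy\,dx/dH$.

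Fix a small $\delta>0$. The \emph{set of perpetual adiabatic invariance} $\cP_K$ consists of the
points whose forward trajectories stay in $\cD$ and satisfy, for some $I_0\in\Xi$,
\[
|I(t)-I_0|\le K\eps\mu(I_0)\qquad\mbox{whenever }\ {\rm dist}(z(t),\Gm)>\delta .
\]
A neighborhood of $\Gm$ is excluded because $I$ drifts by an amount of order $\eps\la$ while the
phase point lingers near the saddle, even if $S_1\equiv S_2$. The bound on the variation of the
action in \cite{NSTV} should be read in the same way.

Below $\eps$ is sufficiently small. The letters $c,C$ denote positive constants independent of
$\eps$ and $I$, and $a\asymp b$ means $c\le a/b\le C$.

\begin{theorem}\label{lower}
Assume {\rm A)}, {\rm B$_\nu$)}, and {\rm H1} or {\rm H1$'$}. Then $\cD$ contains at least
$c\eps^{-1}\int_\Xi\mu^{-4}dI$ stable periodic trajectories, each following $B_3$ and $B_\nu$
once per period. They are surrounded by disjoint stability islands, which lie in $\cP_{K_0}$ for
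a constant $K_0$. An island with action $I$ has volume at least $c\eps\mu(I)^{-7}$, and the total
volume of the islands is at least $c\int_\Xi\mu^{-11}dI$.

If {\rm R)} holds, the exponents $4,\,7,\,11$ can be replaced by $2,\,4,\,6$.
\end{theorem}

\begin{theorem}\label{upper}
Assume {\rm A)}, {\rm B$_1$)}, {\rm B$_2$)} and {\rm H1$'$}. Then for every $K$
\[
\vol\cP_K\le C(K)\int_\Xi\mu^{-6}dI .
\]
\end{theorem}

\begin{corollary}
{\rm (a)} If $S_1\equiv S_2$, then $\mu\equiv1$. Hence the theorem of \cite{NSTV} holds without
its twist condition {\rm H2}.

{\rm (b)} Under {\rm R)} and the assumptions of Theorem \ref{upper}, $\vol\cP_K$ has the exact
order \eqref{order} for every $K\ge K_0$. This order is $|\ln\eps|^{-6}$ if $\theta_1\ne\theta_2$
on $\Xi$. It is $|\ln\eps|^{-1}$ if $\theta_1-\theta_2$ has zeros and all of them are simple.
\end{corollary}

\begin{remark}
Let $H=(p^2+y^2)/2+V(q,x)$, where $V$ is a double well in $q$. Then $\Th_j=y\,dS_j/dx$ and $A_j$
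is even in $y$. So B$_1$), B$_2$) and R) hold as soon as the slow motion has regular turning
points. The case $\theta_1\ne\theta_2$ is the general one, in which the two wells grow at
different rates.
\end{remark}

\begin{remark}
Theorem \ref{lower} fails without some condition on the $\Phi_j$; see Remark \ref{needH}. Two
questions remain open. For nonreversible systems with $\theta_1\ne\theta_2$ there is a gap
between the exponents $11$ and $6$. Also, Theorem \ref{upper} says nothing about invariant tori
on which the action varies by much more than $\eps\mu$.
\end{remark}

\section{The improved adiabatic approximation near the separatrix}\label{approximations}

Fix an integer $r$ large enough for Moser's twist theorem. We write $O_r(\alpha)$ for a function
bounded by $C\alpha$ together with its derivatives up to order $r$, and $\tO(\alpha)$ for
$O_r(\la^C\alpha)$. In this section and the next we work near the curve $z_-(\Xi)$.

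\begin{lemma}\label{nf}
For every $N_0$ there are coordinates $u,v,w,\tau$ near the saddle points, smooth in $\eps$ up to
$\eps=0$, in which
\[
\Omega=dv\wedge du+\eps^{-1}d\tau\wedge dw,\qquad
H-h_0={\cal E}\cdot(uv-w+\eps^{N_0}{\cal R}),
\]
with smooth ${\cal E}>0$ and ${\cal R}$. At $\eps=0$ the functions $w,\tau$ depend on $z$ only.
\end{lemma}

\begin{proof}
Near $u=v=0$ every smooth function $f(u,v,z)$ can be written as
\begin{equation}\label{hom}
f=g(uv,z)+(u\pt_u-v\pt_v)\chi
\end{equation}
with smooth $g,\chi$ \cite[Proposition 3.2]{MV}. A partition of unity in $z$ makes this valid
along the whole curve.

We first recall the argument for the isochore Morse lemma \cite{CV}. By the usual Morse lemma,
$H-h_s=uv$ and $dp\wedge dq=f\,dv\wedge du$ with $f>0$. By \eqref{hom} this form differs from
$g\,dv\wedge du$ by $\pm d(\chi\,d(uv))$. Moser's deformation method removes the difference, and
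its vector field is tangent to the lines $uv={\rm const}$. Multiplying $u$ and $v$ by a common
function of $(uv,z)$ makes $g=1$. Now $H=\cK(uv,z)$ with $\cK_1=\pt\cK/\pt(uv)>0$.

This $z$-dependent canonical change is the time-one map of a nonautonomous Hamiltonian. The
time-one map of the same Hamiltonian for the form $\Omega$ gives $H=\cK(uv,z)+O(\eps)$. A term
$\eps^kf$ of $H$ is reduced to $\eps^kg+O(\eps^{k+1})$ by the time-one map of
$\pm\eps^k\chi/\cK_1$. After finitely many steps $H=\cK(uv,z,\eps)+O(\eps^{N_0})$. Solve
$\cK=h_0$ in the form $uv=w(z,\eps)$. By A), $dh_s\neq0$. Hence $dw\ne0$, and $w$ can be
completed to canonical slow coordinates.
\end{proof}

After a change of time, the motion in a small box around the saddle is
\begin{equation}\label{box}
\dot u=u,\qquad\dot v=-v,\qquad\dot w=0,\qquad\dot\tau=\eps
\end{equation}
up to $O(\eps^{N_0})$. The domain $G_3$ corresponds to $w>0$, and $X_f=f_w\pt_\tau-f_\tau\pt_w$.

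Fix $I\in\Xi$, and let $(0,\tau_0)$ be the coordinates of $z_-(I)$ at $\eps=0$. Errors will be
measured in the scaled variables
\[
W=w/\eps,\qquad s=(\tau-\tau_0)/\eps .
\]
As sections we take the four half-diagonals $|u|=|v|$. On each of them
$\Omega=\eps^{-1}d\tau\wedge dw$. Let $P_j$ be the map from one half-diagonal to the next along
the loop $l_j$. The loops alternate while $w>0$, and the same loop is repeated when $w<0$.

By \eqref{box}, the passage between a half-diagonal and a side of the box takes time
${\rm const}-\frac12\ln|w|$. The excursion outside the box gives an area-preserving map, smooth
in $\eps$ and equal to the identity at $\eps=0$. Up to $O(\eps^3)$ such a map is the time-$\eps$
map of a smooth Hamiltonian. Therefore
\begin{equation}\label{split}
P_j=e^{\eps X_\ell/2}\circ e^{\eps X_{\cB_j}}\circ e^{\eps X_\ell/2}+\tO(\eps^2),\qquad
\ell(w)=w-w\ln|w| ,
\end{equation}
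with smooth $\cB_j(w,\tau,\eps)$, provided $|W|\ge\la^{-9}$ at both ends. Indeed, the remainder in
\eqref{box} then acts for a time $O(\la)$ and contributes $O_r(\eps^{N_0-C(r)})$, which is
negligible for large $N_0$.

Put $\cA_j=\ell+\cB_j$ for $j=1,2$, and $\cA_3=\cA_1+\cA_2$. Comparison of the first-order terms
of the return maps shows that $\cA_j=A_j$ at $\eps=0$, once the additive constants are suitably
chosen. In particular $\cB_j=S_j$ on $\Gm$ at $\eps=0$. The numbers
$\beta_j=\pt_\tau S_j(z_-(I))$ equal $\Th_j$ times a common positive factor, so
$\beta_j=\theta_j\beta_3>0$.

Consider the zone $|W|\ge\eps^{-1/3}$. Magnify a neighborhood of a point of the $(w,\tau)$-plane
by $1/|w|$. The fields $\eps X_\ell$ and $\eps X_{\cB_j}$ become $O_{r+3}(\la/|W|)$ on a disc of
radius $1/2$. For small fields $U,V$, the map $e^{U/2}\circ e^V\circ e^{U/2}$ agrees with
$e^{U+V}$ up to terms of third order. Using this twice and returning to $(W,s)$, we get
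\begin{equation}\label{strang}
P_j=e^{\eps X_{\cA_j}}+\tO(W^{-2}),\qquad
E\circ P_2\circ P_1\circ E^{-1}=e^{\eps X_{\cA_3}}+\tO(W^{-2}),
\end{equation}
where $E=e^{\eps X_{\cA_1}/2}$.

Let $\psi_j$ be the time along the flow of $X_{\cA_j}$, counted from the line $w=0$. The speed of
$w$ along this flow is a smooth negative function of $w$ and $\cA_j-\ell(w)$ (of $w$ and
$\cA_3-2\ell(w)$ if $j=3$), and $\psi_j$ is the integral of its reciprocal over $w$. Hence the
area-preserving map $(W,s)\mapsto(\cA_j,\psi_j)/\eps$ and its inverse have derivatives $O(\la^C)$
for $|W|\ge1$. Define the improved action $J$ and the phase $\psi$ by
\[
\begin{array}{ll}
(J,\psi)=(\hat S_\nu^{-1}(\cA_\nu),\psi_\nu)&\mbox{on the half-diagonal in }G_\nu,\\[2pt]
(J,\psi)=(\cA_3,\psi_3)\circ E&\mbox{on the half-diagonal in $G_3$ that precedes }l_1 .
\end{array}
\]
By \eqref{strang}, one full turn acts as
\begin{equation}\label{transl}
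(J/\eps,\psi/\eps)\mapsto(J/\eps,\psi/\eps+1)+\tO(W^{-2}).
\end{equation}

We shall use the following \emph{summation rule}, a consequence of the chain rule and Gronwall's
inequality. Suppose that maps differ from translations by $O_r(\alpha_k)$ along an orbit, and that
$\alpha=\sum\alpha_k$ is small. Then their composition differs from the composition of the
translations by $O_r(\alpha)$. Each turn decreases $W$ by a quantity of order one. So $J/\eps$ and
$\psi/\eps\bmod1$ are conserved up to $\tO(\eps^{1/3})$ during the whole passage through the zone
$|W|\ge\eps^{-1/3}$ on either side of $\Gm$.

\section{Description of the separatrix crossing}\label{crossing}

Write $J=I+\eps\xi$ and assume $|\xi|\le\eps^{-1/3}$. Denote the values of $\xi$ in $G_3$ and
$G_\nu$ by $\xout$ and $\xin$. In $G_3$ put $\zeta=\theta_1/2-\psi/\eps \bmod 1$. Every
$\zeta\ne0,\theta_1$ has a unique representation
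\[
\zeta=\zeta_\nu(\eta),\quad 0<\eta<1,\qquad\mbox{where}\quad
\zeta_1(\eta)=\theta_1\eta,\quad\zeta_2(\eta)=\theta_1+\theta_2\eta .
\]
Put $d(\eta)=\min(\eta,1-\eta)$.

\begin{lemma}\label{jump}
If $d(\eta)\ge\la^{-8}$, the trajectory is captured into $G_\nu$. After the capture
$\psi/\eps=-\eta \bmod 1$ and $\xin-\xout=F(\eta)$, up to $\tO(\eps^{1/3})$ in the variables
$\xout,\eta$. Here
\begin{equation}\label{F}
\begin{gathered}
F(\eta)=\beta\bigl[\kappa(\eta-\tfrac12)-\ln\eta-\ln(1-\eta)\bigr]+F_0(\eta),\qquad
\kappa=(1-2\theta_\nu)\la,\\
F''(\eta)\ge\beta\bigl[\eta^{-2}+(1-\eta)^{-2}\bigr],
\end{gathered}
\end{equation}
$\beta=\beta_3\asymp1$, and $F_0$ and each of its derivatives are bounded on $[0,1]$ uniformly in
$\eps$ and $I$.
\end{lemma}

\begin{proof}
In the zone $|W|=O(\eps^{-1/3})$ we have $s=O(\la\eps^{-1/3})$. By \eqref{split}, $P_j$ differs
there by $\tO(\eps^{2/3})$ from
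\begin{equation}\label{inner}
W'=W-\beta_j,\qquad s'=s+\la+b_j-\tfrac12\ln|WW'|,\qquad b_j=\pt_w\cB_j(0,\tau_0,0).
\end{equation}
The passage takes $O(\eps^{-1/3})$ steps. The partial compositions of the maps \eqref{inner} are
shears with derivatives $O(\la^C)$, provided that $|W|\ge\la^{-9}$ throughout. Conjugating by them
and applying the summation rule, we see that \eqref{inner} describes the passage up to
$\tO(\eps^{1/3})$.

Put $a_j=\beta_js+(\la+b_j)W+\ell(W)+\pt_\eps\cB_j(0,\tau_0,0)$. With the same accuracy, at the
entrance to the zone
\[
\xout=a_1+a_2+\tfrac12\bigl[\beta_2(\la+b_1-\ln W)-\beta_1(\la+b_2-\ln W)\bigr],\qquad
\zeta=W/\beta_3,
\]
where the bracket comes from $E$. At the exit $\xin=a_\nu/\theta_\nu$ and
$\psi/\eps=-W/\beta_\nu$.

Number the points of the orbit of \eqref{inner} from $-m$ to $n$ so that $W_0$ is the last
positive value of $W$. Since $\beta_1,\beta_2$ are subtracted in turn, $W_0=\beta_\nu\eta$ and the
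next loop is $l_\nu$. Hence $W_k=\beta_\nu(\eta-k)$ for $k\ge0$. This proves the claims about the
capture and about $\psi$, and shows that all $|W_k|\ge c\la^{-8}$.

Now substitute \eqref{inner} into $\xin-\xout$. Let $n_j$ be the number of loops $l_j$ among the
first $m$ steps, so that $n_1-n_2=\nu-1$ and $W_{-m}=W_0+n_1\beta_1+n_2\beta_2$. The coefficient
of $\la$ is
\[
\beta_3(m+n)+W_n/\theta_\nu-2W_{-m}-\tfrac12(\beta_2-\beta_1)
=(\beta_3-2\beta_\nu)(\eta-\tfrac12).
\]
In the same way the terms with $b_j$ and $\pt_\eps\cB_j$ give an affine function of $\eta$ that
does not depend on $m,n,\eps$. The remaining terms are
\[
-\beta_3{\sum_{k=-m}^{n}}{}'\ln|W_k|+\ell(W_n)/\theta_\nu-2\ell(W_{-m})
+\tfrac12(\beta_2-\beta_1)\ln W_{-m},
\]
where the prime halves the two extreme terms. By Taylor's formula this expression changes by
$O_r(n^{-2})$ when $n$ increases by $1$, and by $O_r(m^{-2})$ when $m$ increases by $2$. So it is
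within $O_r(\eps^{1/3})$ of its limit. The second derivative of the limit in $\eta$ is
$\beta_3\sum_{k\in\mathbb Z}(\beta_\nu/W_k)^2$. The terms $k=0,1$ give the singular part in
\eqref{F}, and the rest of the sum is positive and smooth on $[0,1]$.
\end{proof}

Stirling's formula turns $F$ into the expression with three gamma functions found in
\cite{CET,N86,N87}. We shall only use \eqref{F}. Note that $\mu=1+|\kappa|$.

\section{The return map}\label{returnmap}

Trajectories of $H\circ\iota$ are the $\iota$-images of trajectories of $H$ run backwards. Apply
Sections \ref{approximations} and \ref{crossing} to $H\circ\iota$ near the image of $z_+(\Xi)$.
This defines $J$, $\psi$, $\zeta$, $\eta$ and $F$ for the crossings at $z_+$. Under R) we use the
same chart for $H\circ\iota$ as for $H$.

To each passage along an arc we assign two numbers, read on the half-diagonal near the final end
of the arc at a small fixed distance from $\Gm$. They are $\xi$ and $\zeta$ for the outer arc, and
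$\xi$ and $\eta=-\psi/\eps\bmod1$ for an inner arc.

\begin{proposition}
Fix $I\in\Xi$ and put $\gm_\nu=-\Phi_\nu'(I)$, $\gm_3=\Phi_3'(I)$. There are numbers
$\ffi_j=\ffi_j(I,\eps)$ and functions $F_\nu^\pm$ of the form \eqref{F} with the following
property. Let $|\xi|\le\eps^{-1/3}$, and let $d(\eta)\ge2\la^{-8}$ at the crossing between two
consecutive arcs. Then the map from the data of the first arc to the data of the second differs by
$O_r(\eps^{1/4})$ from the map defined by
\begin{align}
\xin-\xout&=F_\nu^\pm(\eta)&&\mbox{for a crossing at }z_\pm,\label{m1}\\
\eta+\eta'&=\ffi_\nu+\gm_\nu\xin \bmod 1&&\mbox{for the two ends of an arc }B_\nu,\label{m2}\\
\zeta+\zeta'&=\ffi_3+\gm_3\xout \bmod 1&&\mbox{for the two ends of an arc }B_3.\label{m3}
\end{align}
Here $\zeta=\zeta_\nu(\eta)$ at each crossing. Under {\rm R)}, $F_\nu^+=F_\nu^-$.
\end{proposition}

\begin{proof}
It remains to treat the middle parts of the arcs. There the fast orbits form a trivial circle
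bundle. Choose a section of it that coincides with our half-diagonals near both ends. The return
map to this section is smooth in $\eps$ and equals $e^{\eps Y}+O_r(\eps^3)$, where the field
$Y=X_{A_j}+O(\eps)$ is unique modulo $\eps^2$. By \eqref{transl} we may take $Y$ equal to
$\pm\pt/\pt\psi$ in the charts at the two ends. In flow-box coordinates for $Y$, divided by $\eps$,
the summation rule gives a total error $O_r(\eps)$.

Along a trajectory of $Y$ the coordinates in the two charts satisfy
\[
J^{\rm fin}=J^{\rm init}+\eps g_j(J)+O_r(\eps^2),\qquad
|\psi^{\rm init}|+|\psi^{\rm fin}|=\Phi_j(J^{\rm fin},\eps),
\]
where $g_j$ and $\Phi_j(J,\eps)$ are smooth and $\Phi_j(J,0)=\Phi_j(J)$. Both phases are positive
on an inner arc and negative on the outer arc. Expanding $\Phi_j(I+\eps\xi,\eps)/\eps$ to first
order in $\xi$ gives \eqref{m2} and \eqref{m3}, with $\ffi_\nu=-\Phi_\nu(I,\eps)/\eps$ and
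$\ffi_3=\theta_1+\Phi_3(I,\eps)/\eps$. Lemma \ref{jump} gives \eqref{m1}. At $z_+$ the map of that
lemma is inverted, which costs only a power of $\la$. The constants $g_j(I)$ are absorbed in
$F^\pm_\nu$.

Under R), the reversed image of a passage along an arc is a passage along an arc of the same type,
with $J^{\rm init}$ and $J^{\rm fin}$ interchanged. Hence $g_j=0$ and $F_\nu^+=F_\nu^-$.
\end{proof}

The flux of the volume through the outer half-diagonal is $\eps|\Omega|=\eps\,dJ\,d\zeta$. So the
return map preserves $dJ\,d\zeta$, and a set of area $\alpha$ in the variables $J,\zeta$ sweeps a
volume of order $\alpha$ during one slow period.

Every trajectory that stays in $\cD$ reaches the final end of an outer arc in time $O(1/\eps)$,
however close to the saddle it passes. Away from $\Gm$ this is clear. Near $z_-$ a visit to the
box \eqref{box} lasts $O(1/\eps)$, since $\tau$ is bounded, and so it changes $w$ by $o(\eps)$.
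An excursion from the box takes time $O(1)$, decreases $w$ by at least $c\eps$, and changes $\tau$
by $O(\eps)$. Hence there are $O(1/\eps)$ excursions, and the total time in the box is $O(1/\eps)$
as well. The same argument applies near $z_+$.

Finally we describe the distribution of the phases. Let $\gm=(\gm_\nu,\gm_3)$ under H1 and
$\gm=(\gm_1,\gm_2,\gm_3)$ under H1$'$, and define $\ffi$ likewise. Let $n_*\in\{2,3\}$ be the
number of components. Put $Q=e^{\sqrt\la}$; it exceeds every power of $\la$ and is $\eps^{-o(1)}$.
Divide $\Xi$ into equal \emph{cells} of length $\eps L$, where $Q^{14}\le L\le2Q^{14}$. On a cell
$\mu$ is constant up to a factor $2$.

\begin{lemma}\label{equi}
Apart from cells of total length $O(Q^{-2})$, every cell contains a point $I$ with the following
property. For any cube of side $\varrho$ in $\TT^{n_*}$, the fraction of the points $I+\eps\xi$ of
the cell for which $\ffi+\gm\xi$ lies in the cube is $\varrho^{n_*}+O(1/Q)$.
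\end{lemma}

\begin{proof}
Let $k\ne0$ be an integer vector. Since the Wronskian has no zeros, at each point some derivative
of $k\cdot\gm(I)/|k|$ of order $0$, $1$ or $2$ exceeds $c$ in modulus. So the set where
$|k\cdot\gm|<Q^{-10}$ has measure $O(Q^{-5})$. The union of these sets over $|k|_\infty\le Q$ has
measure $O(Q^{-2})$. For $I$ outside the union and $0<|k|_\infty\le Q$, the mean of
$e^{2\pi ik\cdot(\ffi+\gm\xi)}$ over the cell is $O(Q^{-4})$. By the Erd\H os--Tur\'an--Koksma
inequality \cite{DT}, the discrepancy is at most a constant times the sum of $1/Q$ and of the
moduli of these means.
\end{proof}

We call such cells \emph{good} and always use the Proposition with this base point $I$.

\section{Linearly stable solutions}\label{solutions}

\subsection{Equations near a stationary point}

Fix $\nu$ and write $F^\pm=F_\nu^\pm$. Relations \eqref{m1}--\eqref{m3} have a stationary solution
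with $\xout=\xi_*$, $\eta=\eta_*$ at $z_-$ and $\eta=\eta_*'$ at $z_+$ if
$F^-(\eta_*)=F^+(\eta_*')$ and, modulo $1$,
\begin{equation}\label{target}
\ffi_\nu+\gm_\nu\xi_*=\eta_*+\eta_*'-\gm_\nu F^-(\eta_*),\qquad
\ffi_3+\gm_3\xi_*=\zeta_\nu(\eta_*)+\zeta_\nu(\eta_*').
\end{equation}
In this section and the next, $x_n$ and $y_n$ denote the deviations of the successive values of
$\eta$ from $\eta_*$ and $\eta_*'$. Put
\[
k_1=1/\gm_\nu,\qquad k_2=-\theta_\nu/\gm_3,\qquad k=k_1+k_2 .
\]
By \eqref{m2} and \eqref{m3}, the deviations of $\xin$ and $\xout$ are $k_1(x_n+y_n)$ and
$-k_2(y_{n-1}+x_n)$. So \eqref{m1} becomes
\begin{equation}\label{rec}
k_1y_n+k_2y_{n-1}=f(x_n),\qquad k_1x_n+k_2x_{n+1}=h(y_n),
\end{equation}
where
\begin{align*}
f(x)&=F^-(\eta_*+x)-F^-(\eta_*)-kx=f_1x+f_2x^2+\dots,\\
h(y)&=F^+(\eta_*'+y)-F^+(\eta_*')-ky=h_1y+h_2y^2+\dots
\end{align*}
By \eqref{F}, $f_2>0$ and $h_2>0$. The return map is the area-preserving map
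$T:(x_n,y_{n-1})\mapsto(x_{n+1},y_n)$. Its multipliers at the origin are $e^{\pm i\omega}$ if
\begin{equation}\label{ell}
f_1h_1=D,\qquad\mbox{where}\quad D=|\hat k|^2,\quad\hat k=k_1+k_2e^{-i\omega}.
\end{equation}
We keep $\omega$ in a small neighborhood of $2\pi/3$, so that $D\asymp1$.

\subsection{Choice of the stationary point}

Let $F$ be of the form \eqref{F}. Then
\[
F'=\beta\bigl[\kappa-\eta^{-1}+(1-\eta)^{-1}\bigr]+O(1),\qquad F''\asymp d^{-2},\qquad
F^{(j)}=O(d^{-j})\quad(j\ge2).
\]
So $F$ attains its minimum $m$ at a single point, and $|m|\le C\mu$. For large $\mu$ we have
$m\le-c\mu$, while $F(1/2)=O(1)$. For every fixed $U$,
\begin{equation}\label{near}
|F'|\le U\ \mbox{ or }\ F\le m+U\quad\Longrightarrow\quad
d\asymp\mu^{-1},\quad F''\asymp\mu^2,\quad (F')^2\asymp\mu^2(F-m),
\end{equation}
with constants depending on $U$. In the first case the estimate of $d$ follows from the formula for
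$F'$. In the second, integrate the inequality in \eqref{F} twice from the minimum point; this shows
that $\eta$ and $1-\eta$ change only by bounded factors. The other two estimates follow from the
first.

Put $m^\pm=\min F^\pm$.

\begin{lemma}\label{choice}
Let $m^-\le m^+$ and fix $\delta_0>0$. There are $\eta_*,\eta_*'$ with $F^-(\eta_*)=F^+(\eta_*')$
that satisfy \eqref{ell} and
\[
d(\eta_*)\ge c/\mu,\qquad d(\eta_*')\asymp1/\mu,\qquad c\le|f_1|\le C\mu .
\]
Moreover, either $k_1f_1<0$ or $f_2\le\delta_0|f_1|^3h_2$. If $m^-=m^+$, then $|f_1|\le C$.
\end{lemma}

\begin{proof}
Choose a sign $\varsigma$. Define $\eta_*$ as a continuous function of $\eta_*'$ by
$F^-(\eta_*)=F^+(\eta_*')$ and $\varsigma(F^-)'(\eta_*)\ge0$. If $|(F^-)'(\eta_*)|\le|k|+1$, then
\eqref{near} gives
\[
F^+(\eta_*')-m^+\le F^-(\eta_*)-m^-\le C\mu^{-2},
\]
and hence $|(F^+)'(\eta_*')|\le C$. So for a large constant $U$ we have $\varsigma f_1\ge1$ and
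$\varsigma h_1>D$ at the point where $(F^+)'=\varsigma U$. At the point where $(F^+)'=k$ we have
$h_1=0$. Somewhere between them $f_1h_1=D$. At that point $0<\varsigma h_1\le U+|k|$. Consequently
$\varsigma f_1\ge c$, $d(\eta_*')\asymp1/\mu$ and $F^+(\eta_*')\le m^++C\mu^{-2}$.

Let $\Delta$ be a large constant. If $m^+-m^-\le\Delta$, take $\varsigma=-{\rm sign}\,k_1$. Then
\eqref{near} gives $d(\eta_*)\asymp1/\mu$, and also $|f_1|\le C$ when $m^-=m^+$.

If $m^+-m^->\Delta$, then $\mu\ge c\Delta$, and so $F^+(\eta_*')<F^-(1/2)$. Take $\varsigma$ such
that $\eta_*$ lies between the minimum point of $F^-$ and $1/2$. Then $d(\eta_*)\ge c/\mu$, whence
$f_2\le Ch_2$. Since $F^-(\eta_*)\ge m^-+1$, convexity and \eqref{near} give $|f_1|\ge c\mu$. These
constants do not depend on $\Delta$. So $f_2\le\delta_0|f_1|^3h_2$ if $\Delta$ is large.

In both cases $|f_1|\le C(\mu+1/d(\eta_*))\le C\mu$.
\end{proof}

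Put $\La=|f_1|$ and rescale:
\begin{equation}\label{scale}
x=\La^{-2}\mu^{-2}\,\tilde x,\qquad y=\La^{-1}\mu^{-2}\,\tilde y .
\end{equation}
Equations \eqref{rec} keep their form, with $\tilde f=\La\mu^2f$ and $\tilde h=\La^2\mu^2h$. The
new functions are bounded in $C^{r+1}$ on a fixed neighborhood of zero, and
\[
|\tilde f_1|=1,\qquad|\tilde h_1|=D,\qquad\tilde f_2=f_2\La^{-3}\mu^{-2},\qquad
\tilde h_2=h_2\mu^{-2}\asymp1 .
\]
If $m^->m^+$, we interchange the roles of $(f,x)$ and $(h,y)$ in Lemma \ref{choice} and in
\eqref{scale}. From now on the tildes are omitted. In all cases $c\le\La\le C\mu$, with $\La\le C$
under R). Also $|f_1|\in\{1,D\}$, $f_2+h_2\asymp1$, and
\begin{equation}\label{alt}
k_1f_1<0\qquad\mbox{or}\qquad\min(f_2,h_2)\le\delta_0\max(f_2,h_2).
\end{equation}

\section{Stability islands}\label{islands}

\begin{lemma}\label{twist}
One can fix $\delta_0$ and $\omega\ne2\pi/3$, independently of $I$ and $\eps$, so that the first
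Birkhoff coefficient of the rescaled map $T$ is at least $1$ in modulus.
\end{lemma}

\begin{proof}
Put $b=f_1/\hat k$. The linearization of \eqref{rec} has the solution $x_n=e^{in\omega}$,
$y_n=be^{in\omega}$. The corresponding complex coordinate is
\[
Z_n=\frac{k_2}{w_0}\bigl(\bar be^{i\omega}x_n-y_{n-1}\bigr),\qquad
w_0=\frac{2ik_1k_2f_1\sin\omega}{D},\qquad |w_0|\asymp1 .
\]
We have $x_n=Z_n+\bar Z_n$ and $y_n=bZ_n+\bar b\bar Z_n+O(|Z_n|^2)$. Equations \eqref{rec} give
\[
e^{-i\omega}Z_{n+1}=Z_n+w_0^{-1}\bigl[f(x_n)-f_1x_n+\bar b\,(h(y_n)-h_1y_n)\bigr].
\]
So the coefficient of $\bar Z_n^2$ in $Z_{n+1}$ is
\[
a_{02}=e^{i\omega}w_0^{-1}(f_2+h_2\bar b^3),\qquad\bar b^3=f_1^3\hat k^3/D^3 .
\]

We claim that $|a_{02}|\ge c$ for $\omega$ near $2\pi/3$. In the second case of \eqref{alt} this is
clear for small $\delta_0$, because $|b|\asymp1$. Consider the first case. At $\omega=2\pi/3$,
\[
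{\rm Im}\,\hat k^3=\tfrac{3\sqrt3}{2}k_1k_2(k_2-k_1),\qquad
\mbox{and}\quad\hat k^3=-k_1^3\ \mbox{ if }k_1=k_2 .
\]
Hence $\bar b^3$ is either nonreal or positive. By compactness of $\Xi$ it stays away from the
negative real axis, also for nearby $\omega$. Since $f_2,h_2>0$, the claim follows.

The quadratic terms are removed by a change of variables with denominators $e^{\pm i\omega}-1$,
except for the term $\bar Z^2$, whose denominator is $e^{-2i\omega}-e^{i\omega}$. After this change
the coefficient of $Z^2\bar Z$ is
\[
\frac{2|a_{02}|^2}{e^{2i\omega}-e^{-i\omega}}+O(1).
\]
Its modulus tends to infinity uniformly as $\omega\to2\pi/3$.
\end{proof}

The fixed point of $T$ has no resonances of order at most $4$, and it has nonzero twist. By Moser's
theorem \cite{Mo,AKN}, such a point is surrounded by invariant curves in every neighborhood, and
curves of this kind persist under $C^r$-small area-preserving perturbations. Our maps $T$ form a
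precompact family in $C^r$. So for every small $r_0$ there is $\delta_1>0$, independent of $I$ and
$\eps$, with the following property. Any area-preserving map that is $\delta_1$-close to $T$ in
$C^r$ has a stable elliptic fixed point, surrounded by an invariant curve that lies in the disc of
radius $r_0$ and encloses an area at least $\delta_1$.

\begin{proof}[Proof of Theorem \ref{lower}]
Take a good cell at distance at least $\eps^{1/3}$ from the ends of $\Xi$. Choose $\eta_*,\eta_*'$
as above and put $\varrho=\delta_2\La^{-2}\mu^{-2}$, where $\delta_2$ is a small constant. The
right-hand sides of \eqref{target} define a point of $\TT^2$. By Lemma \ref{equi}, the left-hand
sides spend a ``time'' $\xi_*$ at least $L\varrho^2/2$ in the square of side $\varrho$ around this
point. One visit lasts at most $C\varrho$. So the cell contains at least $cL\varrho$ values $\xi_*$,
at distance more than $1$ from its ends, for which the second equation \eqref{target} holds exactly
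and the first holds up to $O(\varrho)$. They are at least $1/|\gm_3|$ apart.

For such $\xi_*$ the discrepancy in \eqref{target} adds a constant $O(\varrho)$ to the right-hand
sides of \eqref{rec}. By the Proposition, in the variables \eqref{scale} the exact return map
differs from $T$ by $O_r(\delta_2)+\tO(\eps^{1/4})$. For small $\delta_2$ it therefore has a stable
fixed point inside an invariant curve. For small $r_0$ the islands belonging to different $\xi_*$
are disjoint.

By \eqref{scale}, each island has area at least $c\eps\La^{-3}\mu^{-4}$ in the variables $J,\zeta$.
The solid torus that it sweeps has volume of the same order. By Sections
\ref{approximations}--\ref{returnmap}, the action on this torus varies by $O(\eps\mu)$ away from
$\Gm$ and by $O(\eps^{1/2})$ in all. So the torus lies in $\cP_{K_0}$.

Per unit length of $\Xi$ we have found at least $c\eps^{-1}\La^{-2}\mu^{-2}$ islands, of total
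volume at least $c\La^{-5}\mu^{-6}$. The omitted cells have total length $o(\la^{-11})$. It remains
to sum over the cells, using $\La\le C\mu$ in general and $\La\le C$ under R).
\end{proof}

\begin{remark}\label{needH}
Condition H1 cannot simply be dropped. Take a system with $S_1\equiv S_2$. Multiply $dy\wedge dx$ by
a positive function, equal to $1$ near $\Gm$, so that $\Phi_\nu$ and $\Phi_3$ become constant. A
change of $y$ restores the form \eqref{sys}. On a trajectory that always passes through $G_\nu$,
each period advances $\eta$ by the angle $(2\Phi_3+\Phi_\nu)/\eps+g(I)+o(1)$, with continuous $g$.
Choose $\alpha$ so that $\alpha+g(I)$ is irrational for almost all $I$, and let $\eps\to0$ with
$(2\Phi_3+\Phi_\nu)/\eps=\alpha\bmod1$. Almost every orbit of the limit rotation comes so close to
$\eta=0$ that the jump \eqref{F} exceeds any given bound. By dominated convergence, such
trajectories fill a part of $\cP_K$ whose volume tends to zero.
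\end{remark}

\section{Measure of the set of perpetual adiabatic invariance}\label{measure}

We first study the exact relations \eqref{m1}--\eqref{m3}, which we call the model. Number the
crossings by integers $n$, even at $z_-$. Let $\zeta_n,\eta_n$ now denote the values of
$\zeta,\eta$ at crossing $n$. Let $\xi_n$ be the action on the next arc, and let
$j_n\in\{1,2,3\}$ be the type of that arc. Thus $\xi_n-\xi_{n-1}=(-1)^nF(\eta_n)$, where $F$ is the
appropriate function $F_\nu^\pm$.

The \emph{state} $(\zeta_n,\ffi+\gm\xi_{n-1})\in\TT\times\TT^3$ determines all other states and all
differences of the actions. A crossing shifts the second component by a function of the first. An
arc then reflects the circle of $\zeta$, or each of its two parts, in a way that depends on the
second component. Both operations preserve the Lebesgue measure on $\TT^4$.

Fix a large constant $U$. Call a crossing \emph{regular} if $|F'(\eta_n)|>U$ and \emph{critical} if
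$|F'(\eta_n)|<2U$; both conditions are open. By \eqref{near}, the critical values of $\zeta$ have
measure $O(\mu^{-2})$. We shall show that, apart from a negligible set, an orbit with confined
action must have three critical crossings, and that these behave like independent events. This is
the origin of the exponent $6$.

\subsection{The first critical crossing}

\begin{lemma}\label{curve}
Fix $K$, and let $\mu$ be large. Let the state at crossing $0$ run along a polygonal curve
$(\zeta_0,\ffi(t))$, $0<t<1$, with $\zeta_0$ fixed, $d\ffi_{j_0}/dt=1$ and $|d\ffi_j/dt|\le1$ for
all $j$. Let $T_n$ be the set of $t$ for which crossings $1,\dots,n-1$ are regular,
$|\xi_i-\xi_0|<K\mu$ for $0<i<n$, and $\zeta_n\ne0,\theta_1$. Then
\[
|T_n|\le Ce^{-cn},\qquad
|\{t\in T_n:\mbox{crossing $n$ is critical}\}|\le Ce^{-cn}\mu^{-2}.
\]
The same holds for any initial crossing and for the backward direction.
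\end{lemma}

\begin{proof}
The last statement holds because \eqref{m1}--\eqref{m3} have the same form in both directions.

\emph{Expansion.} Let a dot denote $d/dt$, normalize $\xi_0$ to be constant, and put
$u_n=(-1)^ndF/d\zeta$ and $g_n=\theta_{j_n}\gm_{j_n}$, where $\theta_3=1$. Then
\[
\dot\xi_n=\dot\xi_{n-1}+u_n\dot\zeta_n,\qquad
\dot\zeta_{n+1}=-\dot\zeta_n+\theta_{j_n}\dot\ffi_{j_n}+g_n\dot\xi_n .
\]
Take $C_0\ge\max_j\max(1/\theta_j,\,4/|\theta_j\gm_j|)$. We claim that
$1+|\dot\xi_{n-1}|\le C_0|\dot\zeta_n|$ as long as the preceding crossings are regular. This holds
for $n=1$. If it holds for $n$, then
\begin{equation}\label{exp}
|\dot\zeta_{n+1}/\dot\zeta_n-g_nu_n|\le C_1,
\end{equation}
with $C_1$ independent of $U$. If also $|u_n|>U$ and $U$ is large, then
$1+|\dot\xi_n|\le2|u_n\dot\zeta_n|\le C_0|\dot\zeta_{n+1}|$. This proves the claim.

It follows that $\zeta_n$ is monotone on each component of $T_n$. On each of the at most two
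subintervals of a component where crossing $n$ is regular, $u_n$ and $\xi_n$ are monotone too.

\emph{Weights.} Put $\sigma_n=1/(|g_nu_n|-C_1)$ and
$\rho_n=\theta_{j_0}^{-1}\sigma_1\cdots\sigma_{n-1}$. Consider the measure
$m_n=\rho_n|d\zeta_n|$ on $T_n$. Then $m_1=dt$, and by \eqref{exp}
\begin{equation}\label{mono}
m_n\le m_{n+1}\le(1+2C_1\sigma_n)\,m_n\qquad\mbox{on }T_{n+1}.
\end{equation}
On each component of $T_n$ regard $\rho_n$ as a function of $\zeta_n$, extended by zero. Let $V_n$
be the sum of the total variations of these functions, and let $M_n=m_n(T_n)$. Since
$\sup\rho_n\le\Var\rho_n$, the set of $t\in T_n$ with $\zeta_n$ in a given set of measure $\alpha$
has measure at most $\alpha V_n$. So it suffices to prove $V_n\le Ce^{-cn}$.

We call the set $d(\eta)\ge\mu^{-1/2}$ the bulk. There $F'=\beta\kappa(1+O(\mu^{-1/2}))$. Hence the
integral of $\sigma_n$ over the regular values of $\zeta_n$ is $O(\mu^{-1/2})$, and \eqref{mono}
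gives
\begin{equation}\label{gain}
(m_{n+1}-m_n)(T_{n+1})\le C\mu^{-1/2}V_n .
\end{equation}

To pass from a component of $T_n$ to $T_{n+1}$, we first keep at most two intervals and multiply
$\rho_n$ by $\sigma_n$. On each interval $\sigma_n$ is monotone and at most $C/U$, so the variation
is multiplied by at most $C/U$. Then we cut at the points where $\zeta_{n+1}\in\{0,\theta_1\}$. Each
cut adds twice the local value of $\rho_{n+1}$. Consecutive cuts are at least
$\min(\theta_1,\theta_2)$ apart in $\zeta_{n+1}$, and the value at an end of an interval is at most
the mean plus the variation over that interval. Therefore
\begin{equation}\label{LY}
V_{n+1}\le(C/U)V_n+CM_{n+1},
\end{equation}
with $C$ independent of $U$. We fix $U$ so that $C/U\le1/8$.

\emph{Escape.} Let $\Delta$ be an interval of values of $\zeta_n$, of length $\mu^{-1/2}$, that lies
in the bulk and in the image of a component of $T_n$. By \eqref{exp}, the map
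$\zeta_n\mapsto\zeta_{n+1}$ expands $\Delta$ by a factor $\asymp\mu$, with distortion at most $2$.
By \eqref{F}, we have $\xi_{n+1}-\xi_n\ge c\mu$ when $\eta_{n+1}$ lies in the appropriate one of
the segments $[1/8,1/4]$, $[3/4,7/8]$. A fixed fraction of $\Delta$ is covered by intervals that are
mapped onto such a segment. The same argument applies to each of these segments in turn. After a
number of steps depending only on $K$, the action has grown by more than $2K\mu$. So there are
$n_0$ and $c$, independent of $\mu$, such that a fraction $c$ of $\Delta$ does not belong to
$T_{n+n_0}$.

Tile the image of each component by such intervals, up to a set of length $O(\mu^{-1/2})$, and
replace $\rho_n$ by its infimum on each tile. This gives
\begin{equation}\label{loss}
m_n(T_n\setminus T_{n+n_0})\ge cM_n-C\mu^{-1/2}V_n .
\end{equation}

By \eqref{gain} and \eqref{LY}, $V_{n+1}\le CV_n$. For large $\mu$, inequalities
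\eqref{gain}--\eqref{loss} now yield
\[
M_{n+n_0}\le(1-c)M_n+C\mu^{-1/2}V_n,\qquad V_{n+n_0}\le\tfrac12V_n+CM_n .
\]
Take $\alpha=c/(2C)$ and then $\mu$ large. The quantity $M_n+\alpha V_n$ contracts by a fixed factor
every $n_0$ steps. Since $V_1\le C$, the lemma follows.
\end{proof}

\subsection{Three critical crossings}

The next lemma is a form of the Erd\H os--Szekeres theorem; compare \cite{ACP}.

\begin{lemma}\label{product}
Let $O\subset(0,1)^2$ be open. Suppose that for every piecewise linear function $g$ with
$|g'|\le1$
\[
|\{t:(t,g(t))\in O\}|\le\alpha_1,\qquad|\{t:(g(t),t)\in O\}|\le\alpha_2 .
\]
Then $|O|\le\alpha_1\alpha_2$.
\end{lemma}

\begin{proof}
Consider the centers of those squares of a grid of step $h$ that lie in $O$. Order them by
$(a,b)\preceq(a',b')$ if $|b'-b|\le a'-a$. A chain lies on a graph of the first kind, which crosses
each of its squares from side to side. So a chain has at most $\alpha_1/h$ elements. An antichain
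lies on a graph of the second kind, and so has at most $\alpha_2/h$ elements. Removing the minimal
elements repeatedly, we split the set of centers into at most $\alpha_1/h$ antichains. Hence the
squares have total area at most $\alpha_1\alpha_2$. Let $h\to0$.
\end{proof}

\begin{lemma}\label{model}
Fix $K$, let $\mu$ be large, and put $N=\lceil C_2\ln\mu\rceil$ with a large constant $C_2$. Let
$\cT\subset\TT^4$ be the set of initial states for which either $d(\eta_n)\le\mu^{-7}$ for some
$n\in[0,3N]$, or $|\xi_n-\xi_{n'}|<K\mu$ for all $n,n'\in[0,3N]$. Then $|\cT|\le C\mu^{-6}$.
\end{lemma}

\begin{proof}
By invariance of the measure, the first alternative has measure $O(N\mu^{-7})$. Consider the second.
If all crossings in one of the blocks $[1,N]$, $[N+1,2N]$, $[2N+1,3N]$ are regular, then Lemma
\ref{curve} for straight lines and Fubini's theorem bound the measure by $Ce^{-cN}\le C\mu^{-6}$.

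Otherwise let $i$ be the first nonregular crossing after $N$. Let $i-m$ and $i+n$ be the nearest
nonregular crossings on its two sides. All three are critical. Fix $i,m,n$ and use the state at
crossing $i$ as coordinates. Fix $\zeta_i$, and hence $\nu$. The arcs before and after this crossing
have the \emph{different} types $\nu$ and $3$. Fix the remaining phase, and consider the square of
the variables $\ffi_\nu,\ffi_3$. Lemma \ref{curve}, applied forwards and backwards, verifies the
hypotheses of Lemma \ref{product} with the bounds $Ce^{-cn}\mu^{-2}$ and $Ce^{-cm}\mu^{-2}$.
Integration over the critical values of $\zeta_i$ and over the remaining phase gives the measure
$Ce^{-c(m+n)}\mu^{-6}$.

Since $i-m\le N<i$, there are at most $m$ values of $i$ for given $m$. The series
$\sum me^{-c(m+n)}$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By Section \ref{returnmap}, it suffices to bound the area, in the variables $J,\zeta$, of the trace
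of $\cP_K$ at the final end of the outer arc. On this trace $J$ is within $O(\eps)$ of $\Xi$. The
values of $J$ outside the good cells contribute $O(Q^{-2})=o(\la^{-6})$. We show that in a good cell
the trace has relative area $O(\mu^{-6})$. This is trivial for bounded $\mu$, so let $\mu$ be large.

To the point $(I+\eps\xi,\zeta)$ associate the state $(\zeta,\ffi+\gm\xi)$. Divide $\TT^4$ into
equal cubes of side $\varrho\asymp Q^{-1/4}$. We claim that a cube containing the state of a point
of $\cP_K$ lies in the set $\cT$ of Lemma \ref{model}, taken with a larger constant $K'$ in place
of $K$.

Indeed, take a state in this cube whose model orbit has $d(\eta_n)>\mu^{-7}$ for all $n\le3N$; the
other states are in $\cT$ by definition. Near this orbit one step of the model has Lipschitz
constant $O(\mu^7)$. By the Proposition and induction on $n$, the exact trajectory follows the
orbit, both in $\zeta_n$ and in the increments of $\xi$, within
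\[
(C\mu^7)^{3N+1}(\varrho+\eps^{1/4})\le e^{C\ln^2\la-\sqrt\la/4}=o(\la^{-8}).
\]
On the exact trajectory the actions $\xi_n$ differ from one another by at most $C(K)\mu$. This
follows from the definition of $\cP_K$, because the action and $J$ differ by $O(\eps)$ away from
$\Gm$. The claim is proved.

There are at most $|\cT|\varrho^{-4}$ such cubes. By Lemma \ref{equi}, each of them corresponds to a
relative area at most $\varrho(\varrho^3+C/Q)\le2\varrho^4$. So the trace has relative area at most
$2|\cT|\le C\mu^{-6}$. Summation over the cells completes the proof.
\end{proof}

\end{document}
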